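# Dense sections on a Zariski open family of K3-fibred Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Li proved that the isolated sections of a very general complex hypersurface of bidegree $(2,4)$ in $\mathbb P^1\times\mathbb P^3$ are Zariski dense. We prove this for every member of a Zariski open set defined over $\mathbb Q$, over every algebraically closed field of characteristic zero. We make the same improvement to the theorem of Hassett and Tschinkel on pencils of quartic surfaces. In particular, there are K3 surfaces over $\overline{\mathbb Q}(t)$ with geometric Picard rank one and Zariski dense rational points. The sections are obtained by gluing rational curves that meet modulo a prime but not in characteristic zero.

## 1. Introduction

### Previous results

Let $X\subset\mathbb P^1\times\mathbb P^3$ be a smooth hypersurface of bidegree $(d,4)$, with projection $\pi:X\to\mathbb P^1$. The sections of $\pi$ are the rational points of a quartic K3 surface over a function field. The best density results known to me are the following.

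* Hassett and Tschinkel [HT, Corollary 10] proved that sections are Zariski dense in a very general complex pencil of K3 surfaces of degree at most $18$. This includes the case $d=1$.
* Z. Li [Li, Theorem 1], adapting Clemens's method [Cl], proved that for $d=2$, when $X$ is Calabi–Yau, the infinitesimally rigid sections of a very general complex $X$ are Zariski dense.

Both proofs discard countably many hypersurfaces of the parameter space. Both papers point out that they therefore give no example over $\overline{\mathbb Q}(t)$; see [HT, Introduction and Remark 11], [Li, §6], and also [Sch, after Theorem 26]. The known potential density theorems for K3 surfaces over number fields, such as [BT], require Picard rank at least two.

### New results

Call a section *unobstructed* if its normal bundle $N$ has $H^1(N)=0$, and *rigid* if $N\cong\mathcal O(-1)^2$. Since $\chi(N)=2-d$, the two notions agree for $d=2$, and no unobstructed section exists for $d\ge3$.

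**Theorem A.** *Let $d\in\{1,2\}$. There is a nonempty Zariski open set $U_d\subset|\mathcal O_{\mathbb P^1\times\mathbb P^3}(d,4)|$, defined over $\mathbb Q$, with the following property. For every algebraically closed field $k$ of characteristic $0$, every $X\in U_d(k)$ is smooth, and:*

1. *the union of the unobstructed sections of $\pi$ is Zariski dense in $X$;*
2. *the generic fibre of $\pi$ is a non-isotrivial K3 surface of geometric Picard rank one.*

The set $U_d$ has a Zariski dense set of $\mathbb Q$-points. By base change we obtain the examples left open in [HT] and [Li].

**Corollary B.** *Over the function field of any curve over $\overline{\mathbb Q}$ there are non-isotrivial K3 surfaces of geometric Picard rank one with Zariski dense rational points.*

Theorem A comes from a criterion involving just one fibre and one section. Let $S$ be a K3 surface with a genus one fibration $f:S\to\mathbb P^1$, and let $S^\circ$ be the smooth locus of $f$. Call $(S,f,L)$ *admissible* if:

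* all fibres of $f$ are integral;
* $L\subset S^\circ$ is a smooth complete rational curve dominating $\mathbb P^1$;
* $f|_L$ is ramified at some point of a smooth fibre.

**Theorem C.** *Let $X$ be a smooth projective threefold over $\overline{\mathbb Q}$ with a morphism $\pi:X\to\mathbb P^1$. Assume:*

* (a) *$S=\pi^{-1}(0)$ is a smooth K3 surface belonging to an admissible triple $(S,f,L)$;*
* (b) *$N_{L/X}\cong\mathcal O(-1)^2$;*
* (c) *some rigid section $\sigma$ of $\pi$ meets $S$ at a smooth point $x$ of a smooth or nodal fibre $E$ of $f$, and the difference of some two points of $L\cap E$ has infinite order in $\operatorname{Pic}^0(E)$.*

*Then the union of the rigid sections of $\pi$ is Zariski dense in $X$.*

Section 6 gives explicit equations to which the criterion applies.

We do not prove density for every smooth $X$, and our proof does not give equations for the complement of $U_2$. We also make no claim about Li's second theorem, on cycles modulo algebraic equivalence, which is not used here.

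### Method

Multiplication on the fibres of $f$ turns $L$ into immersed rational curves $R\subset S$ of arbitrarily large degree. By Siegel's theorem, such a curve passes through $x$ modulo some good prime, along a branch that misses $x$ in characteristic zero. After attaching a few auxiliary curves, we make $\sigma\cup R$ rigid modulo that prime, so it lifts to characteristic zero. The lift must smooth the node at $x$. This gives a section whose reduction contains $R$, and such sections cannot all lie on a fixed surface.

Several ingredients are borrowed. Lifting rigid trees from characteristic $p$ was used to construct curves on K3 surfaces in [BHT] and [LL]. Smoothing a section together with a vertical curve of large degree is the method of [HT]. Multiples of ramified multisections, in particular of a line on a quartic, are used in [BT] and [HaT].

We use three Diophantine theorems. Here $K$ is a number field.

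* **Siegel** [Se, Ch. 7]. Let $Y$ be a smooth affine curve over $K$, of positive genus or with at least three points at infinity. A separated finite type model of $Y$ over $\mathcal O_K[1/M]$ has finitely many $\mathcal O_K[1/M]$-points.
* **Néron** [Se, §11.1]. A point of infinite order on an elliptic curve over $K(\zeta)$ specializes to a point of infinite order for infinitely many $\zeta\in K$.
* **Gao–Habegger** [GH, Theorem 1.1]. Let $\mathcal A$ be an abelian scheme of relative dimension $g\ge1$ over a smooth irreducible quasi-projective variety over $\overline{\mathbb Q}$. Let $Z\subset\mathcal A$ be an irreducible closed subvariety such that $\bigcup_n[n]Z$ is Zariski dense in $\mathcal A$. If the fibrewise torsion points are Zariski dense in $Z$, then $\dim Z\ge g$.

The last two serve only to verify hypothesis (c).

## 2. Making a tree rigid

Let $X$ be a smooth projective threefold over an algebraically closed field $k$. A *tree* in $X$ is an unramified morphism $g:C\to X$ from a connected projective nodal curve of arithmetic genus $0$. Thus each component is immersed, and the two branches at each node have distinct tangent lines. The map need not be injective.

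The normal bundle $N_C=\ker(g^*\Omega_X\to\Omega_C)^\vee$ is locally free of rank two, and $\chi(N_C)=-K_X\cdot C$. The tree is *rigid* if $H^0(N_C)=H^1(N_C)=0$. We use two standard facts.

**(T1)** ([GHS, §2], [HT, §2].) Let a node $q$ separate $C$ into $C'$ and $C''$. There is an exact sequence
$$0\to T_{g(q)}X/(T_qC'+T_qC'')\to N_C|_q\to T^1_q\to0,\qquad \dim T^1_q=1.$$
Near $q$, the sheaf $N_C|_{C'}$ consists of the rational sections of $N_{C'}$ with at most a simple pole at $q$, in the direction $T_qC''$. The polar part of a section is identified with its image in $T^1_q$.

**(T2)** Let $\mathcal X$ be smooth and projective over a complete discrete valuation ring $O$, with special fibre $X$. A tree with $H^1(N_C)=0$ lifts to a flat projective family $\mathcal C\to\mathcal X$, whose generic fibre also has $H^1(N)=0$. If $C$ is rigid, the lift is unique and its generic fibre is rigid. Indeed, $H^0(N_C)$ and $H^1(N_C)$ are the tangent and obstruction spaces, and one applies Grothendieck's existence theorem and semicontinuity.

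At a node of $C$, a lift has formal equation $uv=s$ with $s\in O$. We say the node *persists* if $s=0$. In that case $\mathcal C$ is obtained by gluing lifts of $C'$ and $C''$ along an $O$-point.

Now let $\pi:X\to\mathbb P^1$ be a morphism, let $t$ be the coordinate on $\mathbb P^1$, and suppose $S=\pi^{-1}(0)$ is a smooth K3 surface. Fix a nonzero $2$-form on $S$. For a tree $T$ mapping into $S$, adjunction identifies $N_{T/S}$ with the dualizing sheaf $\omega_T$. This gives
$$0\to\omega_T\to N_T\xrightarrow{dt}\mathcal O_T\to0. \tag{1}$$
For $T=D\cong\mathbb P^1$, let $\kappa(D)\in H^1(\omega_D)=k$ be the coboundary of $1$. Then $D$ is rigid if and only if $\kappa(D)\ne0$. We normalize $H^1(\omega_D)=k$ so that the coboundary of a simple polar part is its residue.

Consider the following data:

* a rigid section $\sigma$, meeting $S$ at $x$;
* an immersion $R:\mathbb P^1\to S$ and a point $a$ with $R(a)=x$;
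* an immersion $D:\mathbb P^1\to S$ that is rigid in $X$;
* distinct points $z_1,\dots,z_{12}\in\mathbb P^1\setminus\{a\}$ such that $R(z_i)=D(z_i)$, with distinct tangent lines there.

For $J\subset\{1,\dots,12\}$, let $T_J$ be the tree obtained from $R$ by attaching a separate copy of $D$ at $z_i$ for each $i\in J$. Let $C_J$ be obtained by attaching $\sigma$ to $T_J$ at $a$.

**Lemma 1.** *If $\operatorname{char}k\ne2$, there is a set $I$ such that $T_I$, $C_I$ and all $C_{I\setminus\{i\}}$ with $i\in I$ are rigid.*

*Proof.* The class $K_X$ has degree zero on $\sigma$ and on curves in $S$. So all these trees have $\chi(N)=0$, and it suffices to compute $H^0$. Put $\kappa=\kappa(D)\ne0$.

*The attached curves.* At the node $z_i$, the poles allowed by (T1) are tangent to $S$. By (1) they are polar parts of $1$-forms, so they have residues. On either branch, $(dt,\operatorname{Res})$ are coordinates on the fibre of the normal bundle at the node.

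The two functionals $dt$ agree. The two residues both factor through $T^1_{z_i}$, so they are proportional. They are opposite and nonzero on the fibre of $\omega_{T_J}$, so they are opposite.

On the copy of $D$ attached at $z_i$ we have
$$0\to\omega_D\to N_{T_J}|_D\xrightarrow{(dt,\operatorname{Res})}\mathcal O_D\oplus k\to0,$$
with coboundary $(h,\rho)\mapsto\kappa h+\rho$. Sections over this copy therefore correspond to pairs $(h,-\kappa h)$ with $h\in k$.

Consequently, take a section $\nu$ on the $R$ side, with $h=dt(\nu|_R)$ and residue $\rho_i$ at $z_i$. It extends over this copy of $D$ if and only if
$$\rho_i=\kappa\,h(z_i), \tag{2}$$
and the extension is unique.

*The trees $T_J$.* In the same way, sections of $N_{T_J}|_R$ correspond to tuples $(h,(\rho_i))\in k\oplus k^J$ with $\kappa(R)h+\sum\rho_i=0$. By (2), $T_J$ is rigid if and only if
$$\kappa(R)+|J|\kappa\neq0. \tag{3}$$

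*The trees $C_J$.* Since $\sigma$ is transverse to $S$, the map $N_{C_\emptyset}\to\mathcal O_R(a)$ given by $\nu\mapsto dt(\nu|_R)$ is surjective. Let $\mathcal K$ be its kernel.

By (T1), a local section of $\mathcal K$ is a pair of sections of $N_\sigma$ and $\omega_R$ with the same image in $T_xX/(T_x\sigma+T_aR)$. The fibre $\omega_R|_a$ maps isomorphically onto this line. Hence there is an exact sequence
$$0\to\omega_R(-a)\to\mathcal K\to N_\sigma\to0.$$
Put $H=H^0(\mathcal O_R(a))$. Since $\sigma$ is rigid, $H^0(\mathcal K)=0$ and $H^1(\mathcal K)=H^1(\omega_R(-a))=H^\vee$.

The sequence
$$0\to\mathcal K\to N_{C_J}|_{C_\emptyset}\to\mathcal O_R(a)\oplus k^J\to0$$
has coboundary $(h,(\rho_i))\mapsto\partial h+\sum\rho_i\operatorname{ev}_{z_i}$. Here $\partial:H\to H^\vee$ is the coboundary for $J=\emptyset$.

Choose a basis $1,w$ of $H$, and put $w_i=w(z_i)$. These twelve values are distinct. By (2), $H^0(N_{C_J})$ is the kernel of the matrix
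$$\partial+\kappa\sum_{i\in J}\begin{pmatrix}1&w_i\\ w_i&w_i^2\end{pmatrix}.$$
Its determinant is $\Delta_{|J|}((w_i)_{i\in J})$, where $\Delta_r(W_1,\dots,W_r)$ is a symmetric polynomial of degree at most two. For $r\ge2$, the coefficient of $W_1W_2$ in $\Delta_r$ is $-2\kappa^2\neq0$.

Choose $r\in\{3,4\}$ with $\kappa(R)+r\kappa\ne0$. The polynomial
$$\Delta_r(W_1,\dots,W_r)\prod_{i=1}^r\Delta_{r-1}(W_1,\dots,\widehat{W_i},\dots,W_r)\prod_{i<j}(W_i-W_j)$$
is nonzero and has degree at most $3r-1\le11$ in each variable. It is therefore nonzero at some point of $\{w_1,\dots,w_{12}\}^r$. That point has distinct coordinates, and their indices form the required set $I$. ∎

## 3. Gluing curves that meet only in the special fibre

Let $O$ be a complete discrete valuation ring with algebraically closed residue field $k$ of characteristic different from $2$. Let $\mathcal X$ be smooth and projective of relative dimension three over $O$. Let $\pi:\mathcal X\to\mathbb P^1_O$ be a morphism such that $\mathcal S=\pi^{-1}(0)$ is a smooth family of K3 surfaces.

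Suppose we are given:

* a section $\sigma$ of $\pi$, with $x=\sigma(0)\in\mathcal S(O)$;
* morphisms $R,D:\mathbb P^1_O\to\mathcal S$;
* points $z_1,\dots,z_{12}\in\mathbb P^1(O)$ with $R(z_i)=D(z_i)$.

**Proposition 2.** *Suppose that the reductions of these data, together with a point $a\in\mathbb P^1(k)$, satisfy the hypotheses of Lemma 1. Suppose also that $R(a')\ne x$ for every $a'\in\mathbb P^1(O)$ reducing to $a$. Then the generic fibre of $\mathcal X$ has a rigid section whose closure contains $R(\mathbb P^1_k)$.*

*Proof.* Take $I$ as in Lemma 1, and let $\mathcal C\to\mathcal X$ be the lift of $C_I$. The tree $T_I$ has an evident lift, obtained by gluing copies of $D$ to $R$ along the $z_i$. By rigidity, this is its only lift. Likewise $\sigma$ and $D$ are the only lifts of their reductions.

Suppose the node $a$ persists in $\mathcal C$. Then $\mathcal C$ is the union of $\sigma$ and the evident lift of $T_I$. They are glued at an $O$-point $a'$ of the domain of $R$ that reduces to $a$. Its image lies in $\sigma\cap\mathcal S$, so $R(a')=x$, contrary to hypothesis. Thus $a$ does not persist.

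Let $J\subset I$ be the set of indices for which the node $z_i$ persists. Then $\mathcal C$ consists of a lift $\mathcal C'$ of $C_{I\setminus J}$, together with copies of $D$ indexed by $J$. The generic fibre of $\mathcal C'$ is smooth and connected, and has degree one over $\mathbb P^1$. It is therefore a section $\sigma'$.

The copies of $D$ map into $\mathcal S$, so they are attached at distinct points of $\sigma'$ lying over $t=0$. A section has only one such point. Hence $|J|\le1$.

By Lemma 1, $C_{I\setminus J}$ is rigid, so $\sigma'$ is rigid. The closure of $\sigma'$ is the image of $\mathcal C'$, which contains $R(\mathbb P^1_k)$. ∎

## 4. Proof of Theorem C

Fix a projective embedding of $X$, and let $m=\deg(f|_L)$. Since the fibres of $f$ are integral, $S^\circ$ is a torsor under the group scheme $\mathcal J=\operatorname{Pic}^0_{S/\mathbb P^1}$. Define
$$P:S^\circ\to\mathcal J,\qquad P(z)=\big[\,mz-L|_{f^{-1}(f(z))}\,\big].$$
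We have $P(z+\gamma)=P(z)+m\gamma$ for $\gamma\in\mathcal J$, so $P$ is étale.

### Step 1. Transverse torsion points on $L$

*There are an integer $N\ge1$ and distinct points $z_1,\dots,z_{24}\in L(\overline{\mathbb Q})$ on the curve $\Phi=\{NP=0\}$, at each of which $L$ is transverse both to $\Phi$ and to the fibre of $f$.*

Work over $\mathbb C$, near a ramification point $z_0$ of $f|_L$ lying on a smooth fibre. Let $\zeta$ be a local coordinate on $L$. Write
$$\mathcal J_u=\mathbb C/(\mathbb Z+\mathbb Z\tau(u)),\qquad \theta(\zeta)=\tau(f(\zeta)).$$
Lift $P|_L$ to a holomorphic function $\ell(\zeta)$, and write $\ell=\beta_1+\beta_2\theta$ with $\beta_1,\beta_2$ real. Then
$$d\beta_1+\theta\,d\beta_2=(\ell'-\beta_2\theta')\,d\zeta.$$

At $z_0$ we have $\theta'=0$, because $f|_L$ is ramified there. We also have $\ell'\ne0$, because $P|_L$ is an immersion. So $\ell'-\beta_2\theta'\neq0$ near $z_0$, and $(\beta_1,\beta_2)$ is a local diffeomorphism to $\mathbb R^2$.

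There are therefore infinitely many nearby points $z$ where $\beta_1,\beta_2$ are rational and $f|_L$ is unramified. The torsion curve through $P(z)$ is locally $u\mapsto\beta_1(z)+\beta_2(z)\tau(u)$. The inequality $\ell'-\beta_2\theta'\ne0$ says that $P|_L$ is transverse to it.

Choose $24$ such points and a common denominator $N$. These points are isolated in $L\cap\Phi$, hence algebraic.

### Step 2. Immersed curves of large degree

Put $n=1+mN$ and define
$$\varphi:S^\circ\to S^\circ,\qquad\varphi(z)=z+NP(z).$$
Then $f\circ\varphi=f$, $P\circ\varphi=nP$, and $\varphi(z+\gamma)=\varphi(z)+n\gamma$. In particular $\varphi$ is étale, so
$$R_e=\varphi^e|_L:L\cong\mathbb P^1\to S\qquad(e\ge0)$$
is an immersion. In any characteristic, an immersion of $\mathbb P^1$ is birational onto its image, by Riemann–Hurwitz.

The map $\varphi$ fixes $\Phi$ pointwise. At $z_i$, its differential has eigenvalue $1$ along $\Phi$ and eigenvalue $n>1$ along the fibre. The tangent line of $L$ is neither eigenline. Therefore
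$$R_e(z_i)=z_i\text{ for all }e,\text{ and the tangent lines of the }R_e\text{ at }z_i\text{ are pairwise distinct.} \tag{4}$$

For $y,y'\in L\cap E$ we have $P(y)-P(y')=m(y-y')$. So by (c) there is $y\in L\cap E$ with $P(y)$ of infinite order. In particular $y\ne z_i$ for all $i$. The points $y_e=R_e(y)\in E$ are distinct, since $P(y_e)=n^eP(y)$.

Each curve $R_e(L)$ meets $E$ in at most $m$ points. A given curve can thus equal $R_e(L)$ for only finitely many $e$. As $S$ is not uniruled, it has only finitely many rational curves of bounded degree. Hence
$$\deg R_e\to\infty. \tag{5}$$

We next show that *$R_j$ is rigid in $X$ for some $j\ge1$.* We have $\varphi^e(z)=z+\frac{n^e-1}{m}P(z)$. On the geometric generic fibre of $f$, the values of $P$ at the $m$ points of $L$ sum to zero. So $R_e(L)-L$ is linearly trivial on the generic fibre. Since all fibres are integral,
$$R_e(L)\sim L+m_eE$$
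for some integer $m_e$, and $m_e\to\infty$ by (5).

The extension (1) is induced by $0\to T_S\to T_X|_S\to\mathcal O_S\to0$. Thus, up to a fixed normalization, $\kappa(D)$ is the integral over $D$ of the Kodaira–Spencer class in $H^1(T_S)\cong H^1(\Omega^1_S)$. It is therefore linear in the homology class of $D$, and
$$\kappa(R_e)=\kappa(L)+m_ec$$
for a constant $c$. By (b), $\kappa(L)\ne0$, so $\kappa(R_e)\neq0$ for all large $e$. Fix $j\geq 1$ with $R_j$ rigid.

### Step 3. Spreading out

Suppose the rigid sections are not dense. Every irreducible component of the closure of their union then has dimension at most two and contains a section. So this closure does not contain $S$. Choose a homogeneous form $\Psi$ that vanishes on every rigid section but not on $S$.

Choose a number field $K$ and a ring $\Lambda=\mathcal O_K[1/M]$ over which all the following have models: $X$, $\pi$, $\sigma$, $S$, $f$, $S^\circ$, $\varphi$, $L$, $E$, $\Psi$, the points $z_i$, and the points of $L\cap E$. After enlarging $K$ and $M$, we may assume that $X$ and $S$ are smooth and projective over $\Lambda$, that $L\cong\mathbb P^1_\Lambda$ is embedded in $S^\circ$, and that $\varphi:S^\circ\to S^\circ$ is étale.

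We may also assume that, modulo every maximal ideal $\mathfrak p$ of $\Lambda$:

1. the characteristic is odd, and $S$ is a K3 surface on which $\Psi$ does not vanish identically;
2. $\sigma$, $L$ and $R_j$ are rigid;
3. distinct points of the finite set $\{z_1,\dots,z_{24}\}\cup(L\cap E)$ remain distinct;
4. $L$ and $R_j$ have distinct tangent lines at each $z_i$.

The ring $\Lambda$ does not depend on $e$. Since $\varphi$ is étale over $\Lambda$, every $R_e$ is an immersion modulo every $\mathfrak p$.

### Step 4. Choosing a prime

The $y_e$ are distinct $\Lambda$-points of $E\cap S^\circ$. The affine curve $(E\cap S^\circ)\setminus\{x\}$ has genus one if $E$ is smooth, and three points at infinity if $E$ is nodal. By Siegel's theorem, only finitely many $y_e$ are $\Lambda$-points of it.

Using (5), we can therefore choose $e$ and a maximal ideal $\mathfrak p\subset\Lambda$ such that
$$y_e\ne x,\qquad y_e\equiv x\pmod{\mathfrak p},\qquad\deg R_e>\deg\Psi\cdot\deg S.$$
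Let $O$ be the completion of the strict henselization of $\Lambda_{\mathfrak p}$. Put $R=R_e$, and let $a$ be the reduction of $y$.

By condition 4, at each $z_i$ the reduction of $R$ is transverse to the reduction of at least one of $L$ and $R_j$. One of these two curves works for twelve of the points; call it $D$. By (4) and conditions 1–3, the hypotheses of Lemma 1 hold in the special fibre.

Suppose $a'\in L(O)$ reduces to $a$ and $R(a')=x$. Then $f(a')=f(x)$, so $a'\in L\cap E$. Condition 3 forces $a'=y$, which contradicts $y_e\ne x$.

Proposition 2 now gives a rigid section $\sigma'$ over $\operatorname{Frac}O$ whose closure contains the reduction of $R_e(L)$. A rigid section is an isolated point of the Hilbert scheme, so $\sigma'$ is defined over a finite extension of $K$. Hence $\Psi$ vanishes on $\sigma'$, and so on the reduction of $R_e(L)$.

That reduction is an integral curve of degree $\deg R_e$. It lies in the curve $S\cap\{\Psi=0\}$ modulo $\mathfrak p$, which has degree $\deg\Psi\cdot\deg S$. This contradicts the choice of $e$ and proves Theorem C. ∎

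## 5. Proof of Theorem A

Until §5.4 we work over $\overline{\mathbb Q}$.

### 5.1. Quartics containing a line

Let $Q$ be the $35$-dimensional space of quartic forms in $x_0,\dots,x_3$. Let $L=\{x_2=x_3=0\}$, and let $V\subset Q$ be the $30$-dimensional subspace of forms vanishing on $L$. For $F_0=x_2G_2+x_3G_3\in V$, put $S=\{F_0=0\}$.

The surface $S$ is smooth along $L$ exactly when $G_2|_L$ and $G_3|_L$ are coprime. By Bertini, a general $S$ is smooth. Projection from $L$ then defines $f:S\to\mathbb P^1$. Its fibres $E_u$ are the residual cubics in the planes through $L$, and $f|_L$ has degree three.

**Lemma 3.** *There is a nonempty open cone $V^\circ\subset V$ on which $S$ is smooth, $(S,f,L)$ is admissible, and the $j$-invariant of $E_u$ is nonconstant.*

*Proof.* For each plane $\Pi\supset L$, taking the residual cubic is a linear surjection from $V$ to the cubic forms on $\Pi$. The non-integral cubics have codimension two. So do the singular cubics that fail to meet $L$ in three distinct points, since they form the intersection of two distinct irreducible hypersurfaces.

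The planes $\Pi$ form a one-dimensional family, so a general $S$ has no fibre of either kind. Thus all fibres are integral, $L\subset S^\circ$, and the ramification points of the triple cover $f|_L$ lie on smooth fibres.

Finally, the residual cubics in the planes $x_2=0$ and $x_3=0$ can be prescribed independently. In general they have different $j$-invariants. ∎

Let $\mathcal P_d=V\times Q^d$ parametrize the hypersurfaces
$$X:\ F_0+tF_1+\dots+t^dF_d=0$$
containing $\{0\}\times L$. The general one is smooth, by Bertini and the smoothness of $S$. When $S$ is smooth,
$$N_{L/X}=\ker\big(\mathcal O\oplus\mathcal O(1)^2\xrightarrow{(F_1,G_2,G_3)}\mathcal O(4)\big).$$
Taking global sections shows that $L$ is rigid if and only if
$$F_1|_L\notin\langle x_0G_2,\ x_1G_2,\ x_0G_3,\ x_1G_3\rangle|_L. \tag{6}$$
This is a nonempty open condition.

A common zero $p\in\mathbb P^3$ of the $F_i$ gives a section $\sigma_p=\mathbb P^1\times\{p\}$, with normal bundle
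$$\ker\big(T_p\mathbb P^3\otimes\mathcal O\xrightarrow{\sum t^i\,dF_i}\mathcal O(d)\big). \tag{7}$$
For $d=2$, this section is rigid when the three quartics meet transversally at $p$.

Call $X$ *good* if it is smooth and its unobstructed sections are Zariski dense. We first show that all $\overline{\mathbb Q}$-points of some nonempty open subset of $\mathcal P_d$ are good.

### 5.2. The case $d=2$

Let $\mathcal P^\circ\subset\mathcal P_2$ be the nonempty open set where $X$ is smooth, $F_0\in V^\circ$, condition (6) holds, and $F_0,F_1,F_2$ meet transversally in $64$ points. Suppose, for a contradiction, that the points of $\mathcal P^\circ$ that are not good are Zariski dense.

Let $Y_1$ parametrize tuples $(F_0,p_1,\dots,p_{30})$, where $F_0\in V^\circ$ and the points $p_i\in S$ impose independent conditions on quartics. Since $h^0(\mathcal O_S(4))=34$, this is a dense open subset of the $30$-fold fibre power of the universal surface. In particular it is irreducible. Let $Y_2\to Y_1$ be the vector bundle of pairs $(F_1,F_2)$ vanishing at all the $p_i$.

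The map $Y_2\to\mathcal P_2$ is dominant. Indeed, for a point of $\mathcal P^\circ$, the quartics through the $64$ points are spanned by $F_0,F_1,F_2$. These points therefore impose $32$ conditions, and some $30$ of them are independent. Since $Y_2$ is irreducible, the points lying over non-good points of $\mathcal P^\circ$ are dense in $Y_2$.

Let $B\subset\mathbb P(V^\circ)\times(\mathbb P^1)^{30}$ be the open set of tuples $(S,u_1,\dots,u_{30})$ for which every $E_{u_i}$ is smooth and transverse to $L$. Then
$$\dim B=29+30=59.$$
Setting $u_i=f(p_i)$ gives a dominant rational map $Y_2\dashrightarrow B$. If $X$ is not good, hypothesis (c) of Theorem C must fail for each rigid section $\sigma_{p_i}$. We conclude:

> On a Zariski dense subset of $B(\overline{\mathbb Q})$, all differences of points of $L\cap E_{u_i}$ are torsion, for every $i$.

Let $B'$ be a connected component of the finite étale cover of $B$ that labels the points $y_{i1},y_{i2},y_{i3}$ of each $L\cap E_{u_i}$. Over $B'$ consider the abelian scheme and section
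$$\mathcal A=\prod_{i=1}^{30}\operatorname{Pic}^0(E_{u_i})^2,\qquad\xi=(y_{i1}-y_{i3},\ y_{i2}-y_{i3})_{i}.$$
The relative dimension of $\mathcal A$ is $60$. The subvariety $\xi(B')$ has dimension $59$ and has dense torsion points. By the Gao–Habegger theorem, the multiples of $\xi$ are not dense in $\mathcal A$.

On the geometric generic fibre, $\xi$ therefore lies in a proper algebraic subgroup. It is thus killed by a nonzero homomorphism to one of the elliptic factors.

By Lemma 3, the thirty functions $j(E_{u_i})$ are algebraically independent over $\overline{\mathbb Q}$. The corresponding elliptic curves are therefore pairwise non-isogenous and have no complex multiplication. So for some $i$ and some integers $(c_1,c_2)\ne(0,0)$,
$$c_1(y_{i1}-y_{i3})+c_2(y_{i2}-y_{i3})=0 \tag{8}$$
identically on $B'$.

Fix a plane $\Pi\supset L$. Among smooth complex cubics in $\Pi$ transverse to $L$, those satisfying (8) for some labelling form a closed subset. This subset is proper. To see this, take a smooth cubic with a flex as origin, and two $\mathbb Z$-independent points $y_1,y_2$ on it. The points $y_1,y_2,-y_1-y_2$ are collinear, and their differences generate a group of rank two. A projective transformation takes their line to $L$.

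Since $V$ surjects onto the cubic forms on $\Pi$, the residual cubic in $\Pi$ of a general $S$ violates (8) for every labelling. This cubic occurs as $E_{u_i}$ at a point of $B$, and $B'\to B$ is surjective. This is the required contradiction.

### 5.3. The case $d=1$

Here the conditions are explicit.

**Proposition 4.** *Suppose $S$ is smooth, $(S,f,L)$ is admissible, condition (6) holds, and $\Gamma=\{F_0=F_1=0\}$ is a smooth complete intersection. Then $X=\{F_0+tF_1=0\}$ is good.*

*Proof.* The threefold $X$ is the blow-up of $\mathbb P^3$ along $\Gamma$, so it is smooth.

Step 1 of §4 uses only admissibility. It shows that $(\beta_1,\beta_2)$ is nonconstant, so $P|_L$ has infinite order at the generic point of $L$. By Néron's theorem, there is $y\in L(\overline{\mathbb Q})$ on a smooth fibre $E$ with $P(y)$ of infinite order. As $P(y)$ is a sum of differences of points of $L\cap E$, one of those differences has infinite order.

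The curve $\Gamma$ is ample on $S$, so we can choose $p\in\Gamma\cap E$. By (7),
$$N_{\sigma_p}\cong(T_p\Gamma\otimes\mathcal O)\oplus\mathcal O(-1).$$
In a smooth fibre $\pi^{-1}(t_1)$ with $t_1\ne0$, choose a smooth curve $Z$ through $p$ with $T_pZ\neq T_p\Gamma$. Let $X'$ be the blow-up of $X$ along $Z$.

The normal bundle of the strict transform of $\sigma_p$ consists of the local sections of $N_{\sigma_p}$ whose value at $t_1$ lies in $T_pZ$. It has degree $-2$ and no nonzero global section, so it is $\mathcal O(-1)^2$. By Theorem C, the rigid sections of $X'$ are dense.

The image in $X$ of such a section has a normal bundle containing $\mathcal O(-1)^2$ with torsion quotient. It is therefore unobstructed. ∎

### 5.4. The open set and arbitrary ground fields

The group $\mathrm{PGL}_2\times\mathrm{PGL}_4$ preserves goodness and acts transitively on the lines in the fibres of $\mathbb P^1\times\mathbb P^3\to\mathbb P^1$. A rigid line deforms with $X$, so the action map
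$$\mathrm{PGL}_2\times\mathrm{PGL}_4\times\mathbb P(\mathcal P_d)\to|\mathcal O(d,4)|$$
is dominant.

By §§5.2–5.3 and Chevalley's theorem, the non-good $\overline{\mathbb Q}$-points of $|\mathcal O(d,4)|$ are not Zariski dense. They form a Galois-stable set. The complement $U_d$ of their closure is thus a nonempty open set defined over $\mathbb Q$.

Now let $X\in U_d(k)$, with $k$ algebraically closed of characteristic zero. Unobstructed sections are parametrized by an open subscheme of the Hilbert scheme, so goodness is unaffected by extension of algebraically closed fields. We may therefore assume that $X$ is the geometric generic member over an irreducible subvariety $Y\subset(U_d)_{\overline{\mathbb Q}}$.

Choose a smooth point $X_0\in Y(\overline{\mathbb Q})$. Sending local parameters to algebraically independent power series gives a map $\operatorname{Spec}\overline{\mathbb Q}[[\varepsilon]]\to Y$ that is centred at $X_0$ and hits the generic point. The resulting family of threefolds is smooth. By (T2), every unobstructed section of $X_0$ lifts to an unobstructed section of its generic fibre.

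If these lifts all lay in a proper closed subset, its flat closure would have a special fibre of dimension at most two. That special fibre would contain all unobstructed sections of $X_0$, which is impossible because $X_0$ is good. This proves part 1 of Theorem A.

### 5.5. The Picard rank

Shrink $U_d$ over $\mathbb Q$ so that the critical values of $\pi$ form a finite étale cover of $U_d$. The monodromy representation on $H^2$ of the smooth fibres is then the same, up to isomorphism, for all $X\in U_d(\mathbb C)$. Let $\rho$ be the rank of the group of classes with finite monodromy orbit.

For very general $X$, the period map is nonconstant. By the theorem of the fixed part, applied on a finite cover of the base, the classes with finite orbit are then of type $(1,1)$ on every smooth fibre. By the Noether–Lefschetz theorem, some fibre has Picard rank one. Thus $\rho=1$.

For every $X\in U_d(\mathbb C)$, the monodromy is therefore infinite, so $\pi$ is not isotrivial. Divisor classes on the geometric generic fibre have finite orbits, so its Picard rank is one. The case of general $k$ follows by embedding a finitely generated field of definition in $\mathbb C$. This completes the proof of Theorem A. ∎

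## 6. Explicit examples

Put
$$F_0=2x_0^3x_2+2x_1^3x_3+3x_0^2x_3^2+3x_1^2x_2^2+x_2^4-x_3^4,\qquad p=(-3:0:2:2).$$

**Proposition 5.** *Let $F_1,F_2$ be quartic forms over $\overline{\mathbb Q}$. Suppose that $F_0,F_1,F_2$ meet transversally at $p$, and that $x_0^2x_1^2$ has nonzero coefficient in $F_1$. If the $(2,4)$ hypersurface $F_0+tF_1+t^2F_2=0$ is smooth, its rigid sections are Zariski dense.*

By Bertini, these conditions hold for general forms $F_1,F_2$ over $\mathbb Q$ vanishing at $p$.

*Proof.* We have $G_2|_L=2x_0^3$ and $G_3|_L=2x_1^3$. So $S$ is smooth along $L$, and (6) holds. Substituting $(x_2,x_3)=(\lambda w,\mu w)$ gives the residual cubics
$$2\lambda x_0^3+2\mu x_1^3+3w(\mu^2x_0^2+\lambda^2x_1^2)+(\lambda^4-\mu^4)w^3=0.$$
For $\lambda\mu=0$ the cubic is smooth and tangent to $L$. Otherwise it is transverse to $L$.

In the latter case, put $\mu=w=1$ and $v=\lambda^2$. The left side has four nondegenerate critical points in $(x_0,x_1)$, with critical values
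$$v^2-1,\qquad\frac{v^3-v+1}{v},\qquad v^3+v^2-1,\qquad\frac{v^4+v^3-v+1}{v}.$$
The two cubic numerators are distinct and irreducible over $\mathbb Q$. The quartic numerator has no rational root, and equals $v^2(s^2+s+2)$ with $s=v-v^{-1}$. It follows that the twelve roots of the four numerators are distinct and nonzero.

Every singular fibre therefore has exactly one singular point, an ordinary node off $L$, and so is integral. At that node, the $\lambda$-derivative of the equation equals the derivative of the critical value, which is nonzero. Thus $S$ is smooth and $(S,f,L)$ is admissible.

The point $p$ is a smooth point of the nodal fibre
$$E:\ 2(x_0^3+x_1^3)+3w(x_0^2+x_1^2)=0.$$
The function $(x_1-ix_0)/(x_1+ix_0)$ identifies the smooth locus of $E$ with $\mathbb G_m$, and differences in $\operatorname{Pic}^0(E)$ become ratios. The points of $L\cap E$ have $x_1/x_0\in\{-1,e^{\pm\pi i/3}\}$. The function has absolute value $1$ at the first point, but not at the other two. So some difference has infinite order. The section $\sigma_p$ is rigid by (7), and Theorem C applies. ∎
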